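\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{thm}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{cor}{\sc Corollary}
\newtheorem{defn}{\sc Definition}
\theoremstyle{definition}
\newtheorem{example}{\sc Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Co}{\mathcal{C}_0}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\qmin}{\underline{q}}

\title{Mistakes and Hidden Instability under Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artemov, Che and He show that approximate equilibria of Deferred Acceptance are asymptotically stable if types have full support and applicants are truthful with probability bounded away from zero. We prove that either assumption can be dropped, but not both. The positive results come from a finite-market inequality. The expected number of applicants who miss their favorite feasible college is at most a constant multiple of the expected number whose mistake is costly, plus a constant that does not grow with the market. For regular or symmetric strategies, the multiple can be taken arbitrarily close to one, whatever the type distribution. Without either assumption, nearly all applicants can belong to blocking pairs in a robust equilibrium, even though types are i.i.d.\ and the stable matching is unique.
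\end{abstract}

\section{Introduction}

Applicants often misreport their preferences to the applicant-proposing Deferred Acceptance algorithm (DA), although truth-telling is a dominant strategy. Most documented mistakes are harmless to the person who makes them: correcting her list alone would not change her assignment (Hassidim, Romm and Shorrer, 2021; Artemov, Che and He, 2023). Whether harmless mistakes leave the matching nearly stable matters both for the case for DA and for empirical methods that infer preferences from stability.

Artemov, Che and He (2023; ACH hereafter) study this question in large markets with a fixed number of colleges. They call a strategy profile a \emph{robust equilibrium} if the gain from deviating vanishes as the market grows. Their main theorem (their Theorem~2) says that a robust equilibrium is \emph{asymptotically stable}: all but a vanishing fraction of applicants obtain their favorite feasible college. It has two hypotheses. The type distribution must have \emph{full support}, and the profile must be \emph{regular}, meaning that applicants report truthfully with a probability bounded away from zero.\footnote{ACH note that their argument also allows a single score common to all colleges, and that it is enough for a positive mass of applicants to be truthful with some probability.} Regularity is an assumption on the behavior that the theory is meant to leave free. Full support excludes many patterns of dependence between preferences and priorities.

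These hypotheses address a real difficulty. An applicant may clear the cutoff of a college she prefers to her assignment and still be unable to get in, because her application would start a chain of rejections that ends with her own. She belongs to a blocking pair, yet she has no profitable deviation. We call this \emph{hidden instability}. Incentives alone do not limit it.

We show that either hypothesis alone keeps hidden instability under control. Let $U$ be the expected number of applicants who are not assigned their favorite feasible option (we use a slightly more demanding count than ACH). Let $M$ be the expected number who would have obtained a better assignment by reporting truthfully. Theorem~\ref{t1} states that, for every type distribution without ties, every regular or symmetric profile satisfies
\[
M\le U\le(1+\delta)M+K .
\]
Here $\delta>0$ is arbitrary, and $K$ depends neither on the market size nor on the type distribution. The inequality fails for $\delta=0$.

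Theorem~\ref{t2} places no restriction on strategies. It gives $U\le K(M+1)$ in every \emph{anchored} economy. Anchoring is far weaker than full support. For instance, it holds whenever some applicants have scores near the top at every college, regardless of preferences. Thus in the model of ACH \emph{every} robust equilibrium is asymptotically stable, and its outcome approaches the truthful one (Corollaries~\ref{c1} and~\ref{c2}). The inequalities also supply a rate of convergence.

One would like to dispense with both hypotheses. Theorem~\ref{t3} shows that this is impossible. There are economies with i.i.d.\ types and a unique stable matching in which a robust equilibrium leaves a fraction of applicants arbitrarily close to one in blocking pairs. These economies violate the anchoring condition at a single cutoff vector. Table~\ref{tab} collects the conclusions.

\begin{table}[h]
\centering\small
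\caption{Is Every Robust Equilibrium Asymptotically Stable?}\label{tab}
\begin{tabular}{lccc}
\toprule
Strategy profile & Full support & Anchored economy & Any economy\\
\midrule
Regular & yes (ACH) & yes (Theorem~\ref{t1}) & yes (Theorem~\ref{t1})\\
Symmetric & yes (Theorem~\ref{t1}) & yes (Theorem~\ref{t1}) & yes (Theorem~\ref{t1})\\
Unrestricted & yes (Theorem~\ref{t2}) & yes (Theorem~\ref{t2}) & no (Theorem~\ref{t3})\\
\bottomrule
\end{tabular}
\end{table}

ACH prove their theorem by showing that cutoffs converge along subsequences, uniformly over unilateral deviations. Our inequalities do not require cutoffs to converge. We show instead that a realization of the market in which an applicant's mistake is hidden can usually be paired with an almost equally likely one in which the same mistake costs her.

\paragraph{Other Related Literature.}
Unstable Nash equilibria of DA are familiar under complete information. Haeringer and Klijn (2009) tie them to the priority cycles of Ergin (2002), and Fernandez, Rudov and Yariv (2022) study unstable equilibria under incomplete information. Example~1 of ACH, which replicates an example of Roth (1982), shows that a large market need not remove them. That example fixes the number of applicants of each kind, so its types are not i.i.d. Our counterexample borrows its rejection chain.

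Fack, Grenet and He (2019) show that some sequence of equilibria is asymptotically stable when applications are costly. Che, Hahm and He (2023) carry the robust equilibrium approach to priorities determined by lottery. Kalai (2004) and Deb and Kalai (2015) obtain ex post stability in large games under continuity conditions that limit each player's influence. As ACH point out, such conditions fail for DA.

Our proofs use several known ideas. The description of stable matchings by market-clearing cutoffs is that of Azevedo and Leshno (2016). Gonczarowski, Heffetz and Thomas (2022) showed that the colleges an applicant can obtain are found by running college-proposing DA without her, and that they can differ from those whose cutoffs she clears. The cycles in Lemma~\ref{l1} are the rotations of Irving and Leather (1986), seen from the colleges' side. Summing over the few sample points that determine a random object is in the spirit of Clarkson and Shor (1989).

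\medskip
Section~\ref{s2} sets up the model and Section~\ref{s3} states the results. Section~\ref{s4} presents the counterexample and outlines the proofs. Section~\ref{s5} discusses implications, and Section~\ref{s6} concludes. Complete proofs are in the appendices.

\section{Model Primitives}\label{s2}

The setting is that of ACH, without their support assumption. The economy of size $k$ has applicants $I_k=\{1,\dots,k\}$ and a set $\CC$ of $C\ge2$ colleges. An \emph{option} is a college or remaining unmatched, and $\Co=\CC\cup\{\emptyset\}$ is the set of options. College $c$ has $q_c$ seats, where $q_c$ is $kS_c$ rounded to the nearest integer (halves are rounded down) and $0<S_c<1$. We consider only $k$ for which all capacities are positive.

A type $\theta=(u,s)$ consists of utilities $(u_c)_{c\in\CC}$, with $u_\emptyset=0$, and scores $s\in[0,1]^C$. College $c$ ranks applicants by $s_c$, highest first. Types are private and are drawn independently from a distribution $\eta$. Our only standing assumption rules out ties: each score has an atomless distribution, and the utilities of the $C+1$ options are almost surely distinct. We may then replace scores by percentiles, so that each is uniform on $[0,1]$. We say that $\eta$ has \emph{full support} if every ranking of the colleges (all acceptable) occurs with positive probability together with every nonempty open set of score vectors. The density assumption of ACH implies this.

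Each applicant submits an ordered list of colleges, and DA produces a matching $\mu$. A strategy $\sigma_i$ maps types measurably to distributions over lists, and applicants randomize independently. A profile $\sigma=(\sigma_1,\sigma_2,\dots)$ has applicant $i$ play $\sigma_i$ in every economy that contains her.

For $\gamma\in(0,1]$, the profile is \emph{$\gamma$-overlapping} if there is a strategy $\tau$ with $\sigma_i(\theta)\ge\gamma\,\tau(\theta)$ for all $i$ and $\theta$. It is \emph{regular} if this holds for some $\gamma$ with $\tau$ equal to truth-telling. A \emph{symmetric} profile, in which everyone uses the same strategy, is $1$-overlapping.

The \emph{cutoff} of a college in a matching is its lowest admitted score if it is full, and zero otherwise. Given any $p\in[0,1]^C$, college $c$ is \emph{feasible at $p$} for an applicant if $s_c\ge p_c$. The option $\emptyset$ is always feasible. When no vector is mentioned, feasibility refers to the cutoffs of $\mu$.

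\section{Analysis of Robust Equilibria}\label{s3}

We first recall the two notions introduced by ACH.

\begin{defn}
A profile is an \textbf{interim $\epsilon$-equilibrium} of an economy if no type of any applicant can raise her expected utility by more than $\epsilon$ by deviating. It is a \textbf{robust equilibrium} if, for every $\epsilon>0$, it is an interim $\epsilon$-equilibrium of all sufficiently large economies. It is \textbf{asymptotically stable} if the fraction of applicants assigned their favorite feasible option tends to one in probability.
\end{defn}

We measure instability in a slightly more demanding way. Let $P_c$ be the highest score that college $c$ rejects during DA, with $P_c=0$ if it rejects nobody. College $c$ is \emph{open} to applicant $i$ if $s_{i,c}>P_c$, and $\emptyset$ is always open. Every feasible option is open.

\begin{defn}
An applicant is \textbf{misplaced} if her assignment is not her favorite open option. She makes a \textbf{payoff-relevant mistake} if, given the others' lists, truth-telling would give her a better assignment. The expected numbers of such applicants are $U$ and $M$, respectively.
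\end{defn}

If $U/k\to0$, the profile is asymptotically stable. A payoff-relevant mistake always leaves its author misplaced (Appendix~\ref{aA}), so $U-M\ge0$ measures hidden instability. Our first result does not restrict the type distribution.

\begin{thm}\label{t1}
Fix $S$, $\gamma\in(0,1]$ and $\delta>0$. There is a constant $K$ such that, for every $\eta$, every $k$ and every $\gamma$-overlapping profile,
\[
M\le U\le(1+\delta)M+K .
\]
\end{thm}

The profile need not be an equilibrium, and it may be chosen differently for each $k$. The term $\delta M$ cannot be removed: Appendix~\ref{aD} exhibits a symmetric profile for which $U-M$ is at least of order $\sqrt k$.

The second result does not restrict strategies. It uses the following condition on the primitives.

\begin{defn}
The economy $(\eta,S)$ is \textbf{anchored} if, for every $p\in\prod_c[0,1-S_c]$, there is a positive mass of types for whom either the favorite option is feasible at $p$ or no college is feasible at $p$.
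\end{defn}

An economy is anchored if a positive mass of types rank some college $c$ first and have $s_c>1-S_c$, or if a positive mass find no college acceptable. In particular, it is anchored whenever $(1,\dots,1)$ lies in the support of the scores. This covers full support, serial dictatorship and scores that are independent across colleges, with arbitrary preferences in the last two cases.

\begin{thm}\label{t2}
If $(\eta,S)$ is anchored, there is a constant $K$ such that, for every $k$ and every profile,
\[
M\le U\le K(M+1).
\]
\end{thm}

Equilibrium enters only through $M$. Let $\Delta(\theta)$ be the smallest utility difference between two options. A payoff-relevant mistake costs at least $\Delta(\theta)$, so small losses make such mistakes rare.

\begin{cor}\label{c1}
Suppose that the economy is anchored or that the profile is $\gamma$-overlapping for some $\gamma$ (for example, regular or symmetric).
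\begin{enumerate}[(i)]
\item If the profile is a robust equilibrium, it is asymptotically stable.
\item If $\eta(\Delta\le t)=O(t)$ and the profile is an interim $\epsilon$-equilibrium of the economy of size $k$, with $0<\epsilon\le1/2$, then $U/k=O(\epsilon\log(1/\epsilon)+1/k)$. The constant depends only on $\eta$, $S$ and, where it is used, $\gamma$.
\end{enumerate}
\end{cor}

Part (i) contains Theorem~2 of ACH. The condition on $\Delta$ in part (ii) holds when utilities are bounded and have a bounded density, and the dependence on $\epsilon$ cannot be improved.\footnote{Let $\eta$ have a density bounded away from zero on a box of types. Consider applicants whose two favorite colleges are acceptable and whose scores all exceed $1-\frac12\min_cS_c$. Let them swap these two colleges with probability $\min\{1/2,\epsilon/z\}$, where $z$ is the utility difference between them, and let all other reports be truthful. No type loses more than $\epsilon$. In a large economy both colleges are attainable, so the misplaced fraction is of order $\epsilon\log(1/\epsilon)$.}

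We next compare the outcome with the truthful one. Let $\overline D_c(p)$ be the mass of types whose favorite feasible option at $p$ is $c$. A vector $p$ \emph{clears the limit economy} if $\overline D_c(p)\le S_c$ for every college $c$, with equality when $p_c>0$.

\begin{cor}\label{c2}
Consider a robust equilibrium satisfying the hypothesis of Corollary~\ref{c1}. If only one vector clears the limit economy, the fraction of applicants who receive the same assignment as under universal truth-telling tends to one in probability. In particular, under full support this holds for every robust equilibrium.
\end{cor}

Some hypothesis is needed for these conclusions.

\begin{thm}\label{t3}
For every $\alpha<1$, there are an economy with three colleges and a pure-strategy robust equilibrium with the following properties. The distribution $\eta$ has a density, and each applicant finds exactly one college acceptable, so the stable matching is unique. The fraction of applicants who are not assigned their favorite feasible option converges in probability to a number greater than $\alpha$.
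\end{thm}

\section{Proof Sketches: Menus and Hidden Instability}\label{s4}

We begin with the construction behind Theorem~\ref{t3}, since it shows what the positive results must rule out.

\begin{example}\label{ex}
Fix a positive integer $n$. There are three colleges, and
\[
S=\Big(\frac1{12n},\frac1{8n},\frac1{6n}\Big),\qquad g=\sum_cS_c=\frac3{8n},\qquad w=\frac Sg=\Big(\frac29,\frac39,\frac49\Big),\qquad p^*_c=1-w_c .
\]
Each applicant has a \emph{favorite} $f$ and a different college $b$, her \emph{backup}. The pair $(f,b)$ equals $(1,2)$ and $(2,1)$ with probability $1/18$ each, $(1,3)$ and $(3,1)$ with probability $3/18$ each, and $(2,3)$ and $(3,2)$ with probability $5/18$ each. Thus $f$ and $b$ both have distribution $w$.

Given $(f,b)$, scores are independent, with $s_b$ uniform on $(p^*_b,1)$ and $s_c$ uniform on $(0,p^*_c)$ for $c\ne b$. Given the scores, utilities are independent, with $u_f$ uniform on $(0,p^*_f-s_f)$ and $u_c$ uniform on $(-s_f,0)$ for $c\ne f$. Only the favorite is acceptable, and an applicant scores well only at her backup. The anchoring condition fails at $p^*$ and nowhere else.

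Total capacity never rises by more than one when $k$ rises by one. Call applicant $i$ an \emph{insider} if it rises between sizes $i-1$ and $i$, and an \emph{outsider} otherwise. Every economy then has exactly as many insiders as seats. Insiders list their favorite and then their backup. Outsiders submit an empty list.

Cutoffs are close to zero, and almost every insider gets her favorite. Almost every outsider is unmatched although her favorite is feasible. If she applied, however, there would be one applicant too many. Rejections would move insiders from favorites to backups until cutoffs were close to $p^*$, and she would be rejected herself. Appendix~\ref{aD} verifies that this is a robust equilibrium. \qed
\end{example}

In the example, applicants of the same type face different admission standards, because insiders and outsiders almost never choose the same option. Our main estimate says that such a separation is the only source of substantial hidden instability.

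Let $x_i(p)$ be the highest college on $i$'s list that is feasible at $p$, or $\emptyset$ if there is none; we say that $i$ \emph{chooses} $x_i(p)$ at $p$. Let $y_i(p)$ be her true favorite among the options feasible at $p$. For a nonrandom vector $p$ and $\beta>0$, define
\[
H_\beta(p)=\min_{o\in\Co}\ \#\{i\in I_k:\ \Pr(x_i(p)=o)<\beta\}.
\]
This is small when there is one option that nearly every applicant chooses with probability at least $\beta$. For an option $d$, let $T^d$ be the cutoffs of the college-optimal stable matching, for the submitted lists, when $d$ is given one extra seat. (No seat is added if $d=\emptyset$.) We write $H_\beta(T^d)$ for the deterministic function $H_\beta$ evaluated at this random vector.

\begin{prop}\label{p1}
Let $0<\beta\le1/2$ and $0<\delta\le1$, and suppose that $\qmin=\min_cq_c\ge8C$. For every $\eta$ and every profile,
\[
U\le\Big[(1+\delta)^2+\frac3{\qmin}\Big]M+\Big(1+\frac{8k}{\qmin}\Big)\sum_{c\in\CC}\EE H_\beta(T^c)+\frac{400\,C^3}{\beta\delta^3}+2kC^2\exp\Big(-\frac{\beta\delta^2\qmin}{160}\Big).
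\]
\end{prop}

For a $\gamma$-overlapping profile, $H_\beta$ vanishes identically when $\beta=\gamma/(C+1)$, which gives Theorem~\ref{t1}. The explicit constants also let the number of colleges grow. If capacities are of order $k/C$ and $C=o(k^{1/4})$, the last two terms are $o(k)$.

In an anchored economy, there is a set of types who obtain a particular option unless they make a payoff-relevant mistake. Applicants who seldom choose that option must therefore make such mistakes often. This gives $\EE H_\beta(T^c)=O(M+1)$, and hence Theorem~\ref{t2}.

The proof of Proposition~\ref{p1} has three parts. First, applicant $i$ chooses from a \emph{menu}: the options feasible at the college-optimal cutoffs $Q^{-i}$ of the market without her. We show that $Q^{-i}=T^{\mu(i)}$, so all applicants assigned to the same option face the same standards. A misplaced applicant whose favorite open college is $c$ would then, with few exceptions, be making a payoff-relevant mistake if she faced $T^c$.

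Second, college-optimal cutoffs are determined by at most $C$ marginal applicants and by the number of applicants who choose each option. Suppose that $i$ chooses $d$ at $T^c$. If we replace one applicant who chooses $c$ by one who chooses $d$, the cutoffs that $i$ faces become exactly the old $T^c$, and her mistake becomes costly. We carry out the replacement in two moves through the common option $o$, from $c$ to $o$ and from $o$ to $d$. This ordinarily changes the probability of the realization by a factor close to one.

Third, the replacement is too expensive when the numbers choosing $c$ or $d$ are atypical. A union bound over possible cutoffs would lose a power of $k$ here. We avoid the loss by comparing with markets that have different capacities, in each of which only one cutoff vector is college-optimal.

\section{Implications for Market Design Research}\label{s5}

ACH recommend estimating preferences from stability and assuming truth-telling in counterfactual simulations. Corollaries~\ref{c1} and~\ref{c2} widen the basis for both practices. Under full support, the researcher need not assume that anyone is truthful. If she is instead willing to assume that behavior is a common, possibly random, function of type, she needs no support condition to justify stability.

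Field studies classify a mistake as payoff-relevant by correcting one list at a time. Theorem~\ref{t1} shows that this is the right quantity to examine: the expected number of all such mistakes bounds the expected number of violations of stability, up to a factor near one and an additive constant.

The results also cover lotteries drawn after lists are submitted. A strategy that ignores part of the scores is a special case of a strategy, so Theorems~\ref{t1} and~\ref{t2} apply unchanged. The proof of Corollary~\ref{c1} requires only that an applicant know her utilities.

\section{Conclusion}\label{s6}

Robust equilibria of DA are asymptotically stable under either of the two hypotheses of ACH, each in a much weaker form, and they can be far from stable when both fail. Under either hypothesis, instability is proportional to the number of costly mistakes, up to a bounded number of applicants.

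Two questions remain open. We have shown that anchoring cannot simply be omitted, but we have not characterized exactly the economies in which every robust equilibrium is asymptotically stable. We also do not know the best dependence of the additive constant on the number of colleges.

\appendix

\section{Preliminary Theoretical Results}\label{aA}

In DA, applicants apply down their lists, and each college holds its highest-scoring applicants up to capacity and rejects the rest, until no rejection occurs. In this appendix, stability refers to the submitted lists. We regard a list as ranking $\emptyset$ below the listed colleges and above the unlisted ones. Throughout, we discard the null event that two applicants tie at a college or that a score equals $0$ or $1$. We use two classical facts.
\begin{enumerate}[(F1)]
\item DA produces a stable matching. Each applicant lists her DA assignment weakly above her assignment in any stable matching (Gale and Shapley, 1962).
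\item The set of matched applicants, and the number of seats each college fills, are the same in all stable matchings (Roth, 1984; Gale and Sotomayor, 1985).
\end{enumerate}

A \emph{market} $(I,r)$ consists of a set $I$ of applicants and positive integer capacities $r$. Let $D_d(p)$ be the number of its applicants who choose option $d$ at $p$. The vector $p$ \emph{clears} the market if $D_c(p)\le r_c$ for every college, with equality when $p_c>0$. It is immediate that the choices at a clearing vector form a stable matching, and that every stable matching consists of the choices at its own cutoffs.

Call $p$ \emph{tight} if each college $c$ satisfies one of the following:
\begin{itemize}
\item $p_c=0$ and $D_c(p)<r_c$;
\item $D_c(p)=r_c$, and some applicant $m(c)$ who chooses $c$ has score $p_c$ there.
\end{itemize}
In the second case $c$ is \emph{full} and $m(c)$ is its \emph{marginal} applicant. Let $\nx(c)$ be the option that $m(c)$ would choose at $p$ if $c$ were deleted from her list. A tight vector is \emph{rigid} if $\nx$ has no cycle.

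If we slightly raise the cutoffs of some full colleges at a tight vector, then the marginal applicant of each such college $c$ moves to $\nx(c)$ and nobody else moves. Indeed, since there are no ties, only $m(c)$ has score $p_c$ at $c$.

\begin{lem}\label{l1}
Every market $(I,r)$ has exactly one rigid vector $Q(I,r)$. Moreover, $Q(I,r)\ge p'$ for every $p'$ such that $D_c(p')\ge r_c$ whenever $p'_c>0$.
\end{lem}

\begin{proof}
Among the cutoff vectors of stable matchings, take one with the largest sum. It is tight. If $\nx$ had a cycle, slightly raising the cutoffs on the cycle would give a clearing vector, and hence a stable matching whose cutoffs have a larger sum. So a rigid vector exists.

Let $p$ be rigid, let $p'$ be as in the statement, and suppose that $A=\{c:p'_c>p_c\}$ is nonempty. At $p$, the colleges in $A$ have lower cutoffs than at $p'$, and the others have weakly higher ones. Hence anyone who chooses in $A$ at $p'$ also does so at $p$, and
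\[
\sum_{c\in A}r_c\le\sum_{c\in A}D_c(p')\le\sum_{c\in A}D_c(p)\le\sum_{c\in A}r_c .
\]
Thus every college in $A$ is full at $p$, and everyone who chooses in $A$ at $p$ also does so at $p'$.

For $c\in A$, the applicant $m(c)$ therefore chooses some $e\in A\setminus\{c\}$ at $p'$. Since $e$ is feasible for her at $p$, she lists $\nx(c)$ weakly above $e$. If $\nx(c)$ were outside $A$, it would be feasible at $p'$ and she would not choose $e$. So $\nx$ maps $A$ into itself and has a cycle, a contradiction. This proves the inequality. Applying it to two rigid vectors gives uniqueness.
\end{proof}

Thus $Q(I,r)$ is the vector of college-optimal cutoffs. Let $\one_d$ be the unit vector of option $d$, and ignore the $\emptyset$ coordinate in capacity vectors. In this notation,
\[
Q^{-i}=Q(I_k\setminus\{i\},q),\qquad T^d=Q(I_k,q+\one_d).
\]
From now on $D$ counts all $k$ applicants. The first equality in part (a) below is the menu description of Gonczarowski, Heffetz and Thomas (2022). We include a proof for our many-to-one setting.

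\begin{lem}\label{l2}
For every applicant $i$, option $d$ and college $c$:
\begin{enumerate}[(a)]
\item $\mu(i)=x_i(Q^{-i})$ and $Q^{-i}=T^{\mu(i)}$;
\item $P\le T^d\le T^\emptyset$;
\item $D_c(T^c)\le|\mu^{-1}(c)|+1$;
\item if $\mu$ assigns someone to $c$, then $T^c_c=P_c$.
\end{enumerate}
\end{lem}

\begin{proof}
At $T^d$, start from $d$ and follow $\nx$ until reaching an option that is not a full college. This happens because there is no cycle. Slightly raise the cutoffs of the full colleges on this path, if any, and call the result $T^{d+}$. The marginal applicants on the path each move one step, so $T^{d+}$ clears $(I_k,q)$.

By (F1), an applicant rejected by $c$ in DA lists $c$ above her choice at $T^{d+}$, so her score at $c$ is below $T^{d+}_c$. As the raise is arbitrarily small, $P\le T^d$. Lemma~\ref{l1} gives $T^d\le T^\emptyset$, which completes (b). By (F2), $|\mu^{-1}(c)|=D_c(T^{c+})\ge D_c(T^c)-1$, which is (c).

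For the other two parts we use the following observation:
\begin{equation}\label{star}
\text{if some stable matching of $(I_k,q)$ assigns $i$ to college $e$, then } s_{i,e}\ge Q^{-i}_e .
\end{equation}
To see this, replace $i$'s list by the list containing only $e$. The matching remains stable. If $s_{i,e}<Q^{-i}_e$, then $Q^{-i}$ clears the modified market and leaves $i$ unmatched, contrary to (F2).

Now let $d=x_i(Q^{-i})$. The vector $Q^{-i}$ is rigid for $(I_k,q+\one_d)$, with the same marginal applicants, so it equals $T^d$. Applicant $i$ is not marginal, so she also chooses $d$ at $T^{d+}$. By (F1), she lists $\mu(i)$ weakly above $d$. By \eqref{star}, $\mu(i)$ is feasible at $Q^{-i}$. Hence $\mu(i)=d$, proving (a).

For (d), take $j$ with $\mu(j)=c$ and lower her score at $c$ to any $t\in(P_c,s_{j,c})$ that creates no tie. The matching $\mu$ remains stable, since everyone who lists $c$ above her assignment has score at most $P_c$ there. The vector $Q^{-j}=T^c$ is unchanged. By \eqref{star}, $t\ge T^c_c$. Let $t$ decrease to $P_c$ and use (b).
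\end{proof}

Say that $i$ \emph{misses} option $c$ at $p$ if $y_i(p)=c\ne x_i(p)$. The vector $Q^{-i}$ does not depend on $i$'s list. By Lemma~\ref{l2}(a), truth-telling gives her $y_i(Q^{-i})$, the best option in her menu, and she makes a payoff-relevant mistake exactly when she misses some option at $Q^{-i}$.

Each $Q^{-i}_c$ is zero or the score of another applicant, and $Q^{-i}\ge P$. Hence every option in $i$'s menu is open to her. In particular, a payoff-relevant mistake leaves her misplaced, and $M\le U$.

For an option $c$, let $V_c$ be the number of misplaced applicants whose favorite open option is $c$.

\begin{lem}\label{l3}
Every applicant $i$ counted in $V_\emptyset$ misses $\emptyset$ at $Q^{-i}$. For a college $c$ and an integer $1\le h<q_c$:
\begin{enumerate}[(a)]
\item if $D_c(T^c)\le h$, every applicant $i$ counted in $V_c$ misses $c$ at $Q^{-i}$, and $D_c(Q^{-i})\le h$;
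\item if $D_c(T^c)>h$, then $V_c\le C+1+\#\{i: i\text{ misses $c$ at }T^c\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Menus consist of open options. So a misplaced applicant whose favorite open option is in her menu misses that option at $Q^{-i}$. This proves the first statement.

In case (a), $T^c_c=0$ and $T^c$ is also rigid for $(I_k,q)$, so $T^c=T^\emptyset$. By Lemma~\ref{l2}, $Q^{-i}\le T^c$ and $Q^{-i}_c=0$. Thus $c$ is in $i$'s menu, and anyone who chooses $c$ at $Q^{-i}$ also chooses it at $T^c$.

In case (b), Lemma~\ref{l2}(c) and (d) give $T^c_c=P_c$. Set aside the at most $C$ applicants whose score at some college $e$ equals $P_e$. For any other applicant $i$ counted in $V_c$, college $c$ is feasible at $T^c$, and every option feasible at $T^c$ is open. Hence $y_i(T^c)=c$. By Lemma~\ref{l2}(a) and (c), those who choose $c$ at $T^c$ are the members of $\mu^{-1}(c)$ and at most one other applicant. No member of $\mu^{-1}(c)$ is counted in $V_c$.
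\end{proof}

\section{Proof of Proposition~\ref{p1}}\label{aB}

For an option $c$, let
\[
M_c(n)=\sum_i\Pr\big(i\text{ misses $c$ at }Q^{-i},\ D_c(Q^{-i})=n\big),\qquad M_c=\sum_nM_c(n).
\]
Then $M=\sum_{c\in\Co}M_c$ and $U=\sum_{c\in\Co}\EE V_c$. By Lemma~\ref{l3}, $\EE V_\emptyset\le M_\emptyset$.

Fix a college $c$. There are at least $q_c/3$ integers in $[q_c/2,q_c)$, so we can choose one, $h$, with $M_c(h)\le3M_c/q_c$. By Lemma~\ref{l3},
\begin{equation}\label{split}
\EE V_c\le\sum_{n\le h}M_c(n)+C+1+\Psi,\qquad
\Psi=\EE\big[\#\{i:i\text{ misses $c$ at }T^c\}\,\ind\{D_c(T^c)>h\}\big].
\end{equation}
It remains to bound $\Psi$.

\paragraph{Step 1: Fixing the marginal applicants.}
An applicant's \emph{record} is her type together with her list. Records are independent; let $\nu_i$ be the law of $i$'s record.

A \emph{frame} $\varphi=(F,m)$ is a set $F\subseteq\CC$ together with an injective map $m:F\to I_k$. It defines a vector $p^\varphi$ by $p^\varphi_e=s_{m(e),e}$ for $e\in F$ and $p^\varphi_e=0$ otherwise. The frame is \emph{admissible} if each $m(e)$ chooses $e$ at $p^\varphi$ and the resulting map $\nx$ on $F$ has no cycle. Both $p^\varphi$ and admissibility depend only on the records of $m(F)$.

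Write $N=(D_d(p^\varphi))_{d\in\Co}$. Say that a vector $n$ \emph{fits} an integer vector $r$ if $n_e=r_e$ for $e\in F$ and $n_e<r_e$ for colleges $e\notin F$. Adding the same integer vector to $n$ and $r$ preserves this relation.

By Lemma~\ref{l1}, if all college coordinates of $r$ are positive, there is exactly one admissible frame for which $N$ fits $r$, and its vector is $Q(I_k,r)$. Otherwise there is none. Hence
\begin{equation}\label{mass}
\sum_\varphi\Pr(\varphi\text{ is admissible and $N$ fits }r)\le1\qquad\text{for every integer vector }r.
\end{equation}
Likewise, for each $i$ there is exactly one admissible frame with $i\notin m(F)$ for which $N-\one_{x_i(p^\varphi)}$ fits $q$, and its vector is $Q^{-i}$.

In Steps 2--4 we fix a frame and condition on records of $m(F)$ that make it admissible. We write $p=p^\varphi$ and $H=H_\beta(p)$, and we let
\[
\mathcal E=\{N\text{ fits }q+\one_c,\ N_c>h\}.
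\]
On $\mathcal E$ we have $p=T^c$. So $\Psi$ is obtained by taking the conditional expectation of $\ind_{\mathcal E}\cdot\#\{i:i\text{ misses $c$ at }p\}$, integrating over admissible records of $m(F)$, and summing over frames.

\paragraph{Step 2: Separating a common component.}
Let $o$ be the first option, in a fixed order, that attains the minimum defining $H$. Let $G$ be the set of applicants outside $m(F)$ with $\Pr(x_i(p)=o)\ge\beta$. At most $H+C$ applicants are not in $G$. Let $W$ be the number of members of $G$ who miss $c$ at $p$.

If $H>q_c/8$, we simply use $W\le k\le8kH/q_c$. Assume from now on that $H\le q_c/8$, so that $H+C\le q_c/4$.

For $i\in G$, write $\nu_i=\beta\,\nu_i(\,\cdot\mid x_i(p)=o)+(1-\beta)\nu_i'$, where $\nu_i'$ is a probability measure. Generate $i$'s record as follows. Draw a \emph{provisional} record from $\nu_i'$, a \emph{substitute} from $\nu_i(\,\cdot\mid x_i(p)=o)$, and a coin, all independently. With probability $\beta$ the coin \emph{diverts} her, and her record is the substitute. Otherwise it is the provisional record.

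For $d\ne o$, consider the members of $G$ whose provisional record chooses $d$ at $p$. Let $Y_d$ be the number who are not diverted and $A_d$ the number who are. Given everything except the coins, the sums $Y_d+A_d$ are fixed, the $Y_d$ are independent binomial variables, and they determine $N$. Lowering $Y_d$ by one changes $N$ by $\one_o-\one_d$.

Put $\lambda=\beta/(1-\beta)\in[\beta,1]$. The binomial probabilities $B(y,a)=\binom{y+a}{y}(1-\beta)^y\beta^a$ satisfy
\begin{equation}\label{ratio}
\frac{B(y-1,a+1)}{B(y,a)}=\frac{\lambda y}{a+1},\qquad
\frac{B(y+1,a-1)}{B(y,a)}=\frac{a}{\lambda(y+1)} .
\end{equation}
Define the events
\[
\mathcal G_d=\{(1+\delta)A_d\ge\lambda Y_d\}\quad(d\ne o),\qquad
\mathcal G'=\{A_c+1\le(1+\delta)\lambda Y_c\}\quad(\text{if }c\ne o).
\]
Let $\mathcal G_o$ be the sure event, and let $\mathcal G'$ be the sure event if $c=o$. Call $i\in G$ \emph{switchable} if she misses $c$ at $p$ and both $\mathcal G_{x_i(p)}$ and $\mathcal G'$ hold. Then
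\begin{equation}\label{W}
W\le\#\{\text{switchable applicants}\}+\sum_{d\ne o}Y_d\,\ind\{\mathcal G_d\text{ fails}\}+k\,\ind\{\mathcal G'\text{ fails}\}.
\end{equation}

\paragraph{Step 3: Making the mistake payoff-relevant.}
We claim that, for each $i\in G$,
\begin{equation}\label{switch}
\Pr(i\text{ is switchable},\ \mathcal E)\le(1+\delta)^2\Pr\big(i\text{ misses $c$ at }p,\ N-\one_{x_i(p)}\text{ fits }q,\ N_c\ge h\big).
\end{equation}
Condition on everything except the coins of $G\setminus\{i\}$. This fixes $i$'s record. We may assume that she misses $c$ at $p$; let $d=x_i(p)\ne c$. Both events in \eqref{switch} are now determined by the independent binomial counts of undiverted members of $G\setminus\{i\}$.

Lower the count for $c$ by one if $c\ne o$, and raise the count for $d$ by one if $d\ne o$. This map is injective and changes $N$ to $N-\one_c+\one_d$. So it sends the event on the left of \eqref{switch} into the event on the right. We check its effect on probabilities.

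If $c\ne o$, then among $G\setminus\{i\}$ there are $Y_c$ undiverted and at most $A_c$ diverted applicants with provisional choice $c$. By \eqref{ratio} and $\mathcal G'$, lowering the count multiplies the probability by at least $\lambda Y_c/(A_c+1)\ge1/(1+\delta)$.

If $d\ne o$, then $i$ is undiverted, and the corresponding numbers for $d$ are $Y_d-1$ and $A_d$. By \eqref{ratio} and $\mathcal G_d$, raising the count multiplies the probability by $A_d/(\lambda Y_d)\ge1/(1+\delta)$. This proves \eqref{switch}.

On the event on the right of \eqref{switch}, we have $p=Q^{-i}$. By Step~1, for a given $i$ these events are disjoint across frames. Thus switchable applicants contribute at most
\begin{equation}\label{main}
(1+\delta)^2\sum_{n\ge h}M_c(n)
\end{equation}
to $\Psi$.

\paragraph{Step 4: Atypical counts.}
Let $\kappa=\lambda\delta/8$ and $\rho=1+\delta/4$. In this step, condition on everything except the coins.

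Suppose first that $\mathcal G_d$ fails, so that $A_d<\lambda Y_d/(1+\delta)$. Let $t=\lfloor\kappa Y_d\rfloor$, and lower $Y_d$ by one $t$ times. By \eqref{ratio}, each step multiplies the probability by at least
\[
\frac{\lambda(1-\kappa)Y_d}{A_d+\kappa Y_d}\ \ge\ \frac{1-\kappa}{(1+\delta)^{-1}+\delta/8}\ \ge\ \frac{1-\delta/8}{1-3\delta/8}\ \ge\ \rho .
\]
For each fixed $t$ this map is injective, and $Y_d<(t+1)/\kappa$. Therefore
\[
\EE\big[Y_d\,\ind\{\mathcal G_d\text{ fails}\}\,\ind_{\mathcal E}\big]\le\sum_{t\ge0}\frac{t+1}{\kappa}\,\rho^{-t}\Pr\big(N\text{ fits }q+\one_c-t\one_d+t\one_o\big).
\]
The option $o$ depends on the frame and its records, so we sum over all $C(C+1)$ possible pairs $(d,o)$. By \eqref{mass}, the second term of \eqref{W} contributes to $\Psi$ at most
\begin{equation}\label{tail1}
\frac{C(C+1)}{\kappa}\Big(1-\frac1\rho\Big)^{-2}\le\frac{200\,C(C+1)}{\beta\delta^3}.
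\end{equation}

Suppose next that $\mathcal E$ holds and $\mathcal G'$ fails. Then $c\ne o$, $A_c+1>(1+\delta)\lambda Y_c$, and $Y_c\ge N_c-H-C>q_c/4$. Let $t=\lfloor\kappa q_c/4\rfloor\le\kappa Y_c$, and raise $Y_c$ by one $t$ times. By \eqref{ratio}, each step multiplies the probability by at least
\[
\frac{A_c+1-\kappa Y_c}{\lambda(1+\kappa)Y_c}\ \ge\ \frac{1+7\delta/8}{1+\delta/8}\ \ge\ \rho .
\]
Hence $\Pr(\mathcal E,\ \mathcal G'\text{ fails})\le\rho^{-t}\Pr\big(N\text{ fits }q+(t+1)\one_c-t\one_o\big)$. Sum over the $C$ possible values of $o$, and use \eqref{mass} and $\log\rho\ge\delta/5$. The third term of \eqref{W} contributes to $\Psi$ at most
\begin{equation}\label{tail2}
kC\rho^{-t}\le2kC\exp(-\beta\delta^2q_c/160).
\end{equation}

\paragraph{Step 5: Adding up.}
The applicants outside $G$, together with the case $H>q_c/8$, contribute at most $C+(1+8k/q_c)\,\EE H_\beta(T^c)$ to $\Psi$. Combining this with \eqref{split} and \eqref{main}--\eqref{tail2} gives
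\begin{align*}
\EE V_c\le{}&(1+\delta)^2M_c+M_c(h)+\Big(1+\frac{8k}{q_c}\Big)\EE H_\beta(T^c)\\
&+2C+1+\frac{200\,C(C+1)}{\beta\delta^3}+2kC\exp\Big(-\frac{\beta\delta^2q_c}{160}\Big).
\end{align*}
Use $M_c(h)\le3M_c/q_c$, sum over the colleges, and add $\EE V_\emptyset\le M_\emptyset$. \qed

\section{Proofs of Theorems~\ref{t1} and~\ref{t2} and the Corollaries}\label{aC}

The inequality $M\le U$ was shown in Appendix~\ref{aA}. Since $U\le k$, it suffices to prove the upper bounds for $k$ above a threshold that depends only on the fixed parameters.

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume that $\delta\le1$. At any $p$, an applicant who plays $\tau$ chooses some option $o$ with probability at least $1/(C+1)$. Every applicant then chooses $o$ with probability at least $\beta=\gamma/(C+1)$. So $H_\beta$ is identically zero.

Apply Proposition~\ref{p1} with $\delta/4$ in place of $\delta$. For large $k$, the coefficient of $M$ is at most $1+\delta$. The remaining terms are bounded uniformly in $k$, because $\qmin$ grows linearly.
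\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We show that $\EE H_\beta(T^c)=O(M+1)$ for a suitable $\beta$, uniformly in $k$ and in the profile. Proposition~\ref{p1} with $\delta=1$ then gives the theorem, since $k/\qmin$ is bounded. For the option $\emptyset$, we use the convention that scores equal $1$ and that all cutoffs, including $P_\emptyset$, equal $0$.

\emph{A finite cover.} Because the economy is anchored and scores are atomless, each point of $\prod_c[0,1-S_c]$ has an open neighborhood $O$ in $[0,1]^C$, an option $o$, and a set $\Gamma$ of types with $\eta(\Gamma)>0$ such that one of the following holds:
\begin{enumerate}[(I)]
\item every type in $\Gamma$ has favorite option $o$, and $o$ is feasible for it at every vector in $O$;
\item $o=\emptyset$, and no college is feasible for any type in $\Gamma$ at any vector in $O$.
\end{enumerate}
Take a finite subcover $(O_j,o_j,\Gamma_j)$, $j=1,\dots,J$, and let $\beta=\frac12\min_j\eta(\Gamma_j)$.

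For some $\zeta>0$, the union of the $O_j$ contains every $p\in[0,1]^C$ with $p_c\le1-S_c+\zeta$ for all $c$. If $T^\emptyset_c>1-S_c+\zeta$, then at least $q_c$ applicants have scores above $1-S_c+\zeta$ at $c$. By Hoeffding's inequality, $\Pr(T^\emptyset\notin\bigcup_jO_j)$ is exponentially small in $k$. This event therefore contributes $O(1)$ to $\EE H_\beta(T^c)$.

\emph{A uniform lower tail bound.} For an option $e\ne o_j$ and $t\in[0,1]$, let
\[
n_{je}(t)=\#\{i:\ \theta_i\in\Gamma_j,\ i\text{ lists $e$ above }o_j,\ s_{i,e}\ge t\},\qquad\bar n_{je}(t)=\EE\,n_{je}(t).
\]
There is a random variable $Z_{je}\ge0$ with $\EE Z_{je}\le65$ such that
\begin{equation}\label{nested}
\bar n_{je}(t)\le2n_{je}(t)+Z_{je}\qquad\text{for all }t .
\end{equation}
To see this, drop the subscripts. For each integer $1\le\ell\le\bar n(0)$, let $t_\ell$ be the largest $t$ with $\bar n(t)\ge\ell$, which exists by left continuity. Since $n(t_\ell)$ is a sum of independent indicators, the Chernoff bound gives $\Pr(n(t_\ell)<\ell/2)\le\exp(-\ell/8)$. If $\ell\le\bar n(t)<\ell+1$, then $n(t)\ge n(t_\ell)$. So \eqref{nested} holds with $Z=1+\sum_\ell\ell\,\ind\{n(t_\ell)<\ell/2\}$, and $\sum_{\ell\ge1}\ell\exp(-\ell/8)<64$.

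\emph{Bounding $H_\beta$.} Suppose that $T^\emptyset\in O_j$. Let $p$ be the realized value of $T^c$, and let $\widehat M$ be the realized number of payoff-relevant mistakes. We claim that
\begin{equation}\label{count}
n_{je}(p_e)\le\widehat M+1\qquad\text{for every }e\ne o_j .
\end{equation}
Since $p\ge P$, all but at most one of the applicants counted in $n_{je}(p_e)$ have $s_{i,e}>P_e$. Such an applicant is not rejected by $e$. She therefore lists $\mu(i)$ weakly above $e$, so $\mu(i)\ne o_j$. In case (I), $o_j$ is her favorite option and is in her menu, because $Q^{-i}\le T^\emptyset$. So she makes a payoff-relevant mistake. In case (II), she is matched under $\mu$ but unmatched at $T^\emptyset$, which (F2) rules out. This proves \eqref{count}.

Now regard $p$ as a fixed vector. As $p\le T^\emptyset$, the option $o_j$ is feasible at $p$ for every type in $\Gamma_j$. An applicant of such a type who does not choose $o_j$ at $p$ is counted in $n_{je}(p_e)$ for some $e$. Since $\eta(\Gamma_j)\ge2\beta$, each $i$ with $\Pr(x_i(p)=o_j)<\beta$ contributes at least $\beta$ to $\sum_{e\ne o_j}\bar n_{je}(p_e)$. By \eqref{nested} and \eqref{count},
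\[
\beta H_\beta(T^c)\le\sum_{e\ne o_j}\bar n_{je}(T^c_e)\le2C(\widehat M+1)+\sum_{e\ne o_j}Z_{je}.
\]
Taking expectations gives $\EE H_\beta(T^c)\le\beta^{-1}\big(2C(M+1)+65CJ\big)+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Switching to truth-telling never hurts an applicant, and it gains her at least $\Delta(\theta)$ whenever her mistake is payoff-relevant. In an interim $\epsilon$-equilibrium, therefore,
\[
M/k\le\EE\min\{1,\epsilon/\Delta(\theta)\}.
\]
The right side tends to zero with $\epsilon$, because $\Delta>0$ almost surely. In a robust equilibrium we thus have $M/k\to0$, and $U/k\to0$ by Theorem~\ref{t1} or~\ref{t2}. Markov's inequality gives (i).

If $\eta(\Delta\le t)\le Lt$ for all $t$, the right side is at most $\int_0^1\min\{1,L\epsilon/v\}\,dv=O(\epsilon\log(1/\epsilon))$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The functions $\overline D_c$ are continuous because scores are atomless. For each ranking, the score vectors with $y(p)=c$ form a box. By the multivariate Glivenko--Cantelli theorem, $k^{-1}\#\{i:y_i(p)=c\}\to\overline D_c(p)$ uniformly in $p$.

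We have $\mu(i)=y_i(P)$ for everyone except the misplaced applicants and at most $C$ others. Since $U/k\to0$, it follows that $|\mu^{-1}(c)|/k-\overline D_c(P)\to0$ in probability. College $c$ admits at most $q_c$ applicants, and exactly $q_c$ if $P_c>0$. Hence the continuous function
\[
\Phi(p)=\sum_{c\in\CC}\Big[(\overline D_c(p)-S_c)^++p_c\,|\overline D_c(p)-S_c|\Big]
\]
satisfies $\Phi(P)\to0$ in probability. Its zeros are the vectors that clear the limit economy. If $\bar p$ is the only one, compactness gives $P\to\bar p$, so all but a vanishing fraction of applicants receive $y_i(\bar p)$. The same argument applies to truth-telling, which is a regular robust equilibrium. This proves the first claim.

A full-support economy is anchored, and its clearing vector is unique by the following argument of the kind used by Azevedo and Leshno (2016). Suppose that $p$ and $p'$ both clear it and that $A=\{c:p'_c>p_c\}$ is nonempty. Every type that demands a college in $A$ at $p'$ also does so at $p$. Total demand for $A$ equals $\sum_{c\in A}S_c$ at $p'$, and is at most this at $p$. But for $c\in A$, a positive mass of types rank $c$ first, have $s_c>p_c$, and have $s_e<p'_e$ for all $e\in A$. They demand a college in $A$ at $p$ and not at $p'$, a contradiction.
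\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{aD}

We use Example~\ref{ex}. Types outside the set described there have probability zero, and we let them report truthfully.

\paragraph{Capacities.}
The rounded value of $k/(2m)$ rises between $k-1$ and $k$ exactly when $k-1$ is an odd multiple of $m$. For the three colleges, $m$ equals $6n$, $4n$ and $3n$. These numbers contain different powers of two, so no two capacities rise together. Hence the set $G$ of insiders in the economy of size $k$ has exactly $\sum_cq_c$ members, and $q_c=w_c|G|+O(1)$.

\paragraph{Menus.}
Fix $\zeta\in(0,1/4)$. Let $\mathcal L$ be the event that, counting only insiders, the following hold for all distinct colleges $c$ and $e$:
\begin{align}
\#\{f=e\}+\#\{f=c,\ b=e,\ s_c<\zeta\}&\ge q_e+2,\label{L1}\\
\#\{b=e\}-\#\{f=c,\ b=e,\ s_c>p^*_c-\zeta\}&<q_e .\label{L2}
\end{align}
Both $f$ and $b$ have distribution $w$, and every pair $(c,e)$ has positive probability. So $\Pr(\mathcal L)\to1$ by the law of large numbers.

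\emph{On $\mathcal L$, every insider $i$ has $Q^{-i}_c\le\zeta$ for all $c$.} Without $i$ there are fewer insiders than seats, so some college $e$ is not full and has $Q^{-i}_e=0$. If $Q^{-i}_c>\zeta$, then everyone other than $i$ who is counted in \eqref{L1} chooses $e$. This exceeds its capacity.

\emph{On $\mathcal L$, every outsider $i$ has $Q^{-i}_c\ge p^*_c-\zeta$ for all $c$.} Outsiders list nothing, so $Q^{-i}=Q(G,q)$; call this vector $Q$. We first show that $Q_e>p^*_e$ for some $e$. If an insider is unmatched at $Q$, her backup is such a college. Otherwise all colleges are full, and since $\nx$ has no cycle, $\nx(c)=\emptyset$ for some $c$. The backup of $m(c)$ is then either $c$ itself or infeasible for her. In both cases its cutoff is at least her score there, so it is such a college.

This college $e$ is full, and it admits only applicants whose backup is $e$. Suppose that $Q_c<p^*_c-\zeta$ for some $c$. Then $c\ne e$, and the applicants subtracted in \eqref{L2} choose $c$. So $e$ is not full, a contradiction.

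\paragraph{Incentives.}
The vector $Q^{-i}$ is independent of $i$'s type. Hence, conditional on any type, the bound just proved for $i$ holds with probability at least $\Pr(\mathcal L)$. All utilities lie in $[-1,1]$.

An insider loses relative to truth-telling only if her favorite is not in her menu, and her loss is then at most $|u_b|\le s_f$. If $s_f\le\zeta$, this is at most $\zeta$. If $s_f>\zeta$, the loss occurs with probability at most $1-\Pr(\mathcal L)$.

An outsider loses only if her favorite is in her menu, and her loss is then $u_f\le p^*_f-s_f$. If $s_f\ge p^*_f-\zeta$, this is at most $\zeta$. Otherwise the loss occurs with probability at most $1-\Pr(\mathcal L)$.

So no type of any applicant can gain more than $\zeta+1-\Pr(\mathcal L)$. As $\zeta$ is arbitrary, the profile is a robust equilibrium.

\paragraph{Instability.}
On $\mathcal L$, every insider with $s_f\ge\zeta$ gets her favorite. With probability tending to one, each college is the favorite of some insider whose score there lies in $(\zeta,2\zeta)$. All cutoffs of $\mu$ are then below $2\zeta$. Every outsider with $s_f\ge2\zeta$ is unmatched although her favorite is feasible.

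Letting $\zeta\to0$, the fraction of applicants who are not assigned their favorite feasible option converges in probability to $1-g=1-3/(8n)$. This exceeds $\alpha$ for large $n$. \qed

\paragraph{Theorem~\ref{t1} fails for $\delta=0$.}
In the same economy, let each applicant independently act as an insider with probability $g$ and as an outsider otherwise. This profile is symmetric. Since $\sum_cq_c=gk+O(1)$, the number acting as insiders equals $\sum_cq_c$ with probability of order $k^{-1/2}$.

Conditional on this event, the analysis of menus and cutoffs above applies. With probability tending to one, every outsider with $2\zeta\le s_f<p^*_f-\zeta$ is misplaced without making a payoff-relevant mistake. For small fixed $\zeta$, these outsiders are a positive fraction of all applicants. Every payoff-relevant mistake is counted in both $U$ and $M$, so $U-M$ is at least a positive constant times $\sqrt k$ for large $k$.

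\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Artemov, G., Y.-K. Che and Y. He (2023): ``Stable Matching with Mistaken Agents,'' \emph{Journal of Political Economy Microeconomics}, 1. Results are numbered as in arXiv:2207.13939.
\item Azevedo, E. M. and J. D. Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.
\item Che, Y.-K., D. W. Hahm and Y. He (2023): ``Leveraging Uncertainties to Infer Preferences: Robust Analysis of School Choice,'' working paper.
\item Clarkson, K. L. and P. W. Shor (1989): ``Applications of Random Sampling in Computational Geometry, II,'' \emph{Discrete and Computational Geometry}, 4, 387--421.
\item Deb, J. and E. Kalai (2015): ``Stability in Large Bayesian Games with Heterogeneous Players,'' \emph{Journal of Economic Theory}, 157, 1041--1055.
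\item Ergin, H. I. (2002): ``Efficient Resource Allocation on the Basis of Priorities,'' \emph{Econometrica}, 70, 2489--2497.
\item Fack, G., J. Grenet and Y. He (2019): ``Beyond Truth-Telling: Preference Estimation with Centralized School Choice and College Admissions,'' \emph{American Economic Review}, 109, 1486--1529.
\item Fernandez, M. A., K. Rudov and L. Yariv (2022): ``Centralized Matching with Incomplete Information,'' \emph{American Economic Review: Insights}, 4, 18--33.
\item Gale, D. and L. S. Shapley (1962): ``College Admissions and the Stability of Marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.
\item Gale, D. and M. Sotomayor (1985): ``Some Remarks on the Stable Matching Problem,'' \emph{Discrete Applied Mathematics}, 11, 223--232.
\item Gonczarowski, Y. A., O. Heffetz and C. Thomas (2022): ``Strategyproofness-Exposing Descriptions of Matching Mechanisms,'' arXiv:2209.13148, revised 2026.
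\item Haeringer, G. and F. Klijn (2009): ``Constrained School Choice,'' \emph{Journal of Economic Theory}, 144, 1921--1947.
\item Hassidim, A., A. Romm and R. I. Shorrer (2021): ``The Limits of Incentives in Economic Matching Procedures,'' \emph{Management Science}, 67, 951--963.
\item Irving, R. W. and P. Leather (1986): ``The Complexity of Counting Stable Marriages,'' \emph{SIAM Journal on Computing}, 15, 655--667.
\item Kalai, E. (2004): ``Large Robust Games,'' \emph{Econometrica}, 72, 1631--1665.
\item Roth, A. E. (1982): ``The Economics of Matching: Stability and Incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.
\item Roth, A. E. (1984): ``The Evolution of the Labor Market for Medical Interns and Residents: A Case Study in Game Theory,'' \emph{Journal of Political Economy}, 92, 991--1016.
\end{list}

\end{document}
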